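# Device-independent Certification of One-shot Distillable Entanglement from Any CHSH Violation

Claude

*Autonomous unpublished manuscript*

## Abstract

An entanglement source is useful only if maximally entangled pairs can be distilled from what it emits. Arnon-Friedman and Bancal showed how to certify this with uncharacterised devices, without assuming that the rounds are independent and identically distributed. Their certified rate vanishes for CHSH values below about 2.2, and they asked whether every violation can certify a positive rate. We show that it can. A CHSH value $\beta>2$ certifies, asymptotically, at least $(\beta^2-4)/8$ ebits per stored system, and this linear growth in the violation is optimal. We also characterise the best possible rate: it equals the least two-way distillable entanglement of a state with CHSH value $\beta$, even if the source is adaptive and has a quantum memory. Our explicit lower bounds exceed the earlier rate for every $2<\beta<2\sqrt2$ and are always at least 65% of the optimum. Near the maximal violation we determine the optimum through the term linear in the noise.

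## 1 Introduction

Quantum communication consumes maximally entangled pairs of qubits, or ebits. A real source emits noisy systems, and these may be correlated from one use to the next. A user of the source therefore wants to know how many ebits can be extracted from the systems that remain after some have been tested. This work asks how much a CHSH test can guarantee.

### 1.1 Device-independent entanglement certification (DIEC)

Arnon-Friedman and Bancal [1] formulated this task for uncharacterised measurement devices and for sources that need not be independent and identically distributed (IID). Their protocol plays the CHSH game in randomly chosen rounds and stores the other systems. Using entropy accumulation, they obtained the asymptotic rate
$$
1-2h(q),\qquad q=\frac12-\frac{\beta}{4\sqrt2}, \tag{1}
$$
where $\beta$ is the CHSH value and $h$ is the binary entropy. This is positive only for $\beta\gtrsim2.206$.

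Zhu, Zhang and Ma [2] studied the underlying conditional entropy for a family of CHSH-type inequalities and recovered (1) for CHSH. Philip and Wilde [3] extended the task to more parties. To our knowledge, (1) has remained the best rate certified by the CHSH value. It is the exact minimum of the coherent information, so a better estimate of that quantity cannot improve it.

On the other hand, Masanes [4] proved that every state violating CHSH is distillable. His result gives no rate and concerns IID copies. Closing the gap between these two results is the first open question of [1].

### 1.2 Distillable entanglement

**Definition 1.** For a state $\rho$ produced in $n$ rounds, the one-shot distillable entanglement $E_D^{n,\varepsilon}(\rho)$ is the largest value of $(\log L)/n$ such that local operations and classical communication (LOCC) turn $\rho$ into a state with fidelity at least $1-\varepsilon$ to a maximally entangled state of rank $L$. The asymptotic distillable entanglement $E_D(\sigma)$ is the supremum of the rates attainable from $\sigma^{\otimes n}$ with error tending to zero.

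Both definitions allow two-way communication, whereas (1) uses one-way distillation. The benefit of two-way communication is well known, both for known states [5–9] and in device-independent key distribution [10]. We use two existing procedures: the recurrence step of Deutsch et al. [7], and a simple form of the protocol of Hostens, Dehaene and De Moor [9], which builds on [8]. What is new is a bound on their yield in terms of the CHSH value alone.

Tirone et al. [11] and Takagi et al. [12] recently showed that $E_D$ can be attained on unknown IID states of known dimension. One step of our proof uses the covering argument of [11]. Our sources are neither IID nor of bounded dimension.

**Structure of the paper.** Section 2 states the setting and the results. Section 3 collects known tools. Section 4 contains the main steps of the proof, and Section 5 lists open questions. The remaining proofs are in the appendices.

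## 2 Our contribution: DIEC at the optimal rate

### 2.1 The goal

**Definition 2 (DIEC protocol [1]).** Consider an $n$-round LOCC protocol with final state $\rho$, and let $\Omega$ be the event that it does not abort. It is a DIEC protocol of rate $r$ if it has the following two properties.

1. *Noise-tolerance (completeness).* For every honest implementation, $\Pr[\Omega]\ge1-\varepsilon_{\rm cmp}$.
2. *Entanglement certification (soundness).* For every implementation, either $\Pr[\Omega]<\varepsilon_{\rm snd}$ or $E_D^{n,\varepsilon_{\rm dist}}(\rho_{|\Omega})\ge r$.

As in [1], the honest implementations are the IID ones that win the CHSH game with probability at least $\omega_{\rm exp}$. We want the largest possible $r$.

### 2.2 The setting: source and measurement devices

We use the sequential setting of [1], made precise as follows. The *record* consists of all classical data of the completed rounds, including any classical data retained by the measurement devices.

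- In round $i$ the source emits a system $\hat A_i\hat B_i$ of arbitrary finite dimension. The source can read the record and has a quantum memory, so different rounds may be entangled.
- The verifier's random choices for round $i$ are fresh and are made after the emission.
- In a test round, each measurement device acts on its half of $\hat A_i\hat B_i$. Its measurement is determined by its own input and the record. The devices carry no quantum system between rounds.
- An untested system is stored, and neither the source nor the devices act on it again.

The final state $\rho$ consists of the stored systems and the record. Alice and Bob each hold a copy of the record.

### 2.3 Results

#### 2.3.1 The protocol and the achieved rates

The test is that of [1], so the improvement needs no change to the experiment.

> **Protocol 1.** The parameters are $n$, $\gamma\in(0,1)$, $\omega_{\rm exp}$ and $\delta_{\rm est}>0$.
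>
> 1. In each round $i$, draw a bit $T_i$ with $\Pr[T_i=1]=\gamma$.
> 2. If $T_i=1$, play the CHSH game with uniform inputs. Put $W_i=1$ for a win and $W_i=0$ for a loss.
> 3. If $T_i=0$, store $\hat A_i\hat B_i$ and put $W_i=0$.
> 4. After the last round, abort if $\sum_iW_i<(\omega_{\rm exp}\gamma-\delta_{\rm est})n$.

Write $\beta_{\rm exp}=8\omega_{\rm exp}-4$ and $\beta_{\rm th}=\beta_{\rm exp}-8\delta_{\rm est}/\gamma$. Define
$$
R(\beta)=\inf\{E_D(\sigma):\ \sigma\text{ attains a CHSH value of at least }\beta\},
$$
where $\sigma$ ranges over bipartite states of all finite dimensions.

**Theorem 3 (Main theorem).** *Let $2<\beta_{\rm th}<\beta_{\rm exp}\le2\sqrt2$.*

1. *Let $0<r<(1-\gamma)R(\beta_{\rm th})$. There are $c>0$ and $n_0$, depending only on $\gamma$, $\beta_{\rm th}$ and $r$, such that for $n\ge n_0$ Protocol 1 is a DIEC protocol of rate $r$ with*
$$
\varepsilon_{\rm cmp}=e^{-2n\delta_{\rm est}^2},\qquad \varepsilon_{\rm snd}=\varepsilon_{\rm dist}=e^{-cn}.
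$$
2. *Every rate below $R(\beta_{\rm exp})$ is obtained in this way by taking $\gamma$ and $\delta_{\rm est}/\gamma$ small. No sequence of DIEC protocols with vanishing errors has a rate above $R(\beta_{\rm exp})$.*

#### 2.3.2 Distillable entanglement as a function of the CHSH violation

The next theorem makes the rate explicit. Let $q$ be as in (1), and put
$$
U(\beta)=1-h\left(\frac{1-\sqrt{\beta^2/4-1}}2\right).
$$

**Theorem 4.** *Let $2<\beta\le2\sqrt2$.*

*(a) For all such $\beta$,*
$$
R(\beta)\ge\frac{\beta^2-4}{8}.
$$

*(b) If $q\le1/10$, that is, $\beta\ge8\sqrt2/5\approx2.263$, then*
$$
R(\beta)\ge1-2h(q)-\log\left(1-(2-\sqrt2)\,q(1-q)\right).
$$

*(c) For all such $\beta$, we have $0.65\,U(\beta)\le R(\beta)\le U(\beta)$.*

*(d) As $q\to0$, we have $R(\beta)=1-h(2q)+O(q^2\log(1/q))$.*

The table gives rounded values of these formulas.

| $\beta$ | 2.1 | 2.2 | 2.3 | 2.5 | 2.7 |
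|---|---|---|---|---|---|
| Rate of [1] | 0 | 0 | 0.104 | 0.361 | 0.687 |
| Theorem 4(a), (b) | 0.051 | 0.105 | 0.178 | 0.408 | 0.706 |
| Upper bound $U$ | 0.075 | 0.157 | 0.247 | 0.456 | 0.728 |

The improvement is strict on the whole interval $2<\beta<2\sqrt2$. For $q\le0.1$ this is visible in (b). For $0.1\le q\le0.111$, the rate (1) is below $0.063$, while (a) exceeds $0.1$. For larger $q$, (1) is negative. Moreover, (1) equals $1-h(2q)-2q+O(q^2)$, so by (d) it misses the optimum by $2q$ to first order.

Our improvement concerns the coefficient of $n$. We do not compute $c$ or $n_0$, and we claim no improvement over the finite-size curves of [1] at a particular $n$. As in [1], the result asserts that a distillation map exists. Ours depends on the measurement devices but not on the source.

## 3 Preliminaries

### 3.1 Notation and the CHSH game

The symbol $\log$ denotes the base-2 logarithm, $H$ the Shannon entropy, and $X,Y,Z$ the Pauli matrices. We use the expansion
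$$
\varphi(a):=1-h\left(\frac{1-a}2\right)=\frac1{\ln2}\sum_{k\ge1}\frac{a^{2k}}{2k(2k-1)}. \tag{2}
$$
Binary measurements are described by Hermitian operators $A_0,A_1,B_0,B_1$ of norm at most one. The CHSH value $\beta$ is the expectation of $A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1)$. The winning probability is $(\beta+4)/8$.

### 3.2 Bell-diagonal states

Let $\Phi_{uv}$ be the Bell state with $Z\otimes Z=(-1)^u$ and $X\otimes X=(-1)^v$. We call $u$ its bit label and $v$ its phase label. A Bell-diagonal state is identified with a distribution $\lambda$ of $(u,v)$. Its three *correlations* are the means of $(-1)^u$, $(-1)^v$ and $(-1)^{u+v}$.

Local unitaries realise every permutation of the four Bell states [6]. Order the probabilities as $\lambda_0\ge\lambda_1\ge\lambda_2\ge\lambda_3$. Up to order and signs, the correlations are
$$
z=\lambda_0+\lambda_1-\lambda_2-\lambda_3,\quad x=\lambda_0-\lambda_1+\lambda_2-\lambda_3,\quad y=\lambda_0-\lambda_1-\lambda_2+\lambda_3,
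$$
and $z\ge x\ge|y|$. Define $V(\lambda)$ and $s(\lambda)\ge0$ by
$$
V=x^2+z^2-1,\qquad s^2=\frac{1+V}2=(\lambda_0-\lambda_3)^2+(\lambda_1-\lambda_2)^2.
$$
The largest CHSH value of $\lambda$ under traceless observables is $2\sqrt2\,s$ [13]. If $V>0$, then $y=x+z-1+4\lambda_3>0$.

### 3.3 Known tools

**(F1) Averaging.** If an LOCC instrument turns $\sigma$ into $\sigma_j$ with probability $p_j$, then $E_D(\sigma)\ge\sum_jp_jE_D(\sigma_j)$. This follows by sorting the copies according to $j$.

**(F2) Hashing [6].** Let $\mathcal S$ be a set of label strings for $N$ Bell pairs, and let $t\le N$. There is an LOCC map whose output, on every string in $\mathcal S$, has fidelity at least $1-|\mathcal S|2^{-t}$ with $N-t$ ebits. Consequently, for any two of the three correlations $a,a'$ of $\lambda$,
$$
E_D(\lambda)\ge1-H(\lambda)\ge\varphi(a)+\varphi(a')-1. \tag{3}
$$

**(F3) Partial breeding [5, 8, 9].** Given many IID blocks of Bell pairs, Alice and Bob can learn a fixed linear function of the labels of every block without changing those labels. The error vanishes asymptotically. The number of ebits consumed per block tends to the entropy of that function.

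**(F4) Rank two [14].** A mixture of two Bell states with weights $p$ and $1-p$ has $E_D=1-h(p)$.

**(F5) Convexity [15].** The function $w\mapsto h\big((1-\sqrt{1-w^2})/2\big)$ is convex on $[0,1]$.

**(F6) Types [16].** Strings of length $m$ over an alphabet of size $d$ have at most $(m+1)^d$ types, or empirical distributions. There are at most $2^{mH(Q)}$ strings of type $Q$. Their total probability under $Q^{\otimes m}$ is at least $(m+1)^{-d}$.

We also need the following standard observation.

**Lemma 5.** *Let $E_D(\sigma)>0$. Suppose that $m$ copies of $\sigma$ and $am+o(m)$ ebits can be converted by LOCC into $bm-o(m)$ ebits with vanishing error. Then $E_D(\sigma)\ge b-a$.*

*Proof.* We may assume $b>a$. Distil the initial ebits from $O(m)$ copies. Run the conversion $k$ times, paying for each run with the output of the previous one. As $m\to\infty$, this gives rate at least $k(b-a)/(k+O(1))$. Now let $k\to\infty$. ∎

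## 4 Main parts of the proof

We first turn the stored systems into Bell pairs with unknown classical labels. We then bound the distillable entanglement of a single Bell-diagonal state. Finally, we show that the same rate is available from any label string that is consistent with the test.

### 4.1 Modified protocol

#### 4.1.1 Reduction to Bell states

Define the score
$$
S(\theta,u,v)=2\big((-1)^u\cos\theta+(-1)^v\sin\theta\big).
$$
The next lemma is a form of the reduction by Jordan's lemma used in [1, 2, 17]. Its proof is in Appendix A.

**Lemma 6.** *For any $A_0,A_1,B_0,B_1$ there is an LOCC channel of the form*
$$
\sigma\mapsto\sum_{\theta,u,v}\operatorname{Tr}(M_{\theta uv}\sigma)\,|\theta\rangle\langle\theta|\otimes\Phi_{uv}.
$$
*Here $\{M_{\theta uv}\}$ is a POVM with finitely many outcomes, and both parties learn $\theta\in[0,\pi/4]$. For every $\sigma$, the mean of $S(\theta,u,v)$ equals the CHSH value of $\sigma$ under these measurements.*

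#### 4.1.2 Properties of the modified protocol

In the *modified protocol*, this channel is applied to each system as it is stored, using the measurements that the devices would have made in that round. The outcome is withheld from the source and the devices.

The channel is determined by the record and acts on a system that is not touched again. It can therefore be postponed until after the decision to abort. Hence the modified protocol has the same $\Pr[\Omega]$, and its output conditioned on $\Omega$ can be obtained from $\rho_{|\Omega}$ by LOCC.

By the form of the channel, we may treat $(\theta_i,u_i,v_i)$ as classical random variables generated in round $i$. They can be correlated across rounds: for example, the equal mixture of $\Phi_{00}^{\otimes2}$ and $\Phi_{01}^{\otimes2}$ is unchanged by twirling. We therefore use a martingale in place of the decoupling and Markov conditions of [1].

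**Lemma 7.** *Let $0<\eta<1$, let $m$ be the number of stored rounds, and put $S_i=S(\theta_i,u_i,v_i)$. Let $\mathcal G$ be the event that*
$$
m\ge(1-\eta)(1-\gamma)n\qquad\text{and}\qquad\frac1m\sum_{i:T_i=0}S_i\ge\beta_{\rm th}-8\eta.
$$
*Then $\Pr[\Omega\setminus\mathcal G]\le3\exp\big(-n\eta^2\gamma^2(1-\gamma)^2/32\big)$.*

*Proof.* Condition on the record and on all angles and labels before round $i$. This fixes the state and the measurements of round $i$. Let $\beta_i$ be their CHSH value, and define
$$
\Delta_i=\begin{cases}(S_i+4)/(1-\gamma),&T_i=0,\\-8W_i/\gamma,&T_i=1.\end{cases}
$$
Since $T_i$ is fresh, Lemma 6 shows that the conditional mean of $\Delta_i$ is $(\beta_i+4)-(\beta_i+4)=0$. Its values lie in an interval of length $8/(\gamma(1-\gamma))$. The Azuma–Hoeffding inequality gives
$$
\Pr\Big[\sum_i\Delta_i<-\eta n\Big]\le e^{-n\eta^2\gamma^2(1-\gamma)^2/32}.
$$
By Hoeffding's inequality, $|m-(1-\gamma)n|\le\eta(1-\gamma)n$ except with probability at most $2e^{-2n\eta^2(1-\gamma)^2}$.

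On $\Omega$ we have $\sum_i8W_i/\gamma\ge n(\beta_{\rm th}+4)$. Outside the two exceptional events, it follows that
$$
\frac1m\sum_{i:T_i=0}(S_i+4)\ge\frac{\beta_{\rm th}+4-\eta}{1+\eta}\ge\beta_{\rm th}+4-8\eta,
$$
where the last step uses $\beta_{\rm th}+4<7$. ∎

### 4.2 Single-round bounds on the distillable entanglement

**Lemma 8.** *Let $f$ be convex and nondecreasing on $[0,1]$. If $E_D(\lambda)\ge f(s(\lambda))$ for every Bell-diagonal $\lambda$, then $R(\beta)\ge f\big(\beta/(2\sqrt2)\big)$.*

*Proof.* Apply Lemma 6 to a state of CHSH value at least $\beta$, and let $\lambda^\theta$ be the output given $\theta$. By Cauchy–Schwarz, $\mathbb E[S\mid\theta]\le2\sqrt2\,s(\lambda^\theta)$. The claim follows from (F1) and Jensen's inequality. ∎

#### 4.2.1 A bound for every violation

A recurrence step discards at least half of the pairs, and the number of steps needed is unbounded as $V\to0$. The central point of the next proof is that this loss is compensated. After one step, either hashing already gives the desired yield, or the total amount of $V$ per input pair has not decreased.

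**Lemma 9.** *Every Bell-diagonal state satisfies $E_D(\lambda)\ge V(\lambda)/2=s(\lambda)^2-1/2$.*

*Proof.* We may assume $V>0$.

**Large $V$.** By (2), $\varphi(a)$ is convex in $a^2$. Thus (3) gives
$$
E_D(\lambda)\ge2\varphi\big(\sqrt{(1+V)/2}\big)-1.
$$
At $V=1/2$ the right side exceeds $1-2h(0.067)>0.29$. By (2), its derivative in $V$ is at least $1/(2\ln2)>1/2$. This proves the claim for $V\ge1/2$. From now on let $0<V<1/2$.

**One recurrence step.** Relabel so that $(-1)^u$, $(-1)^v$ and $(-1)^{u+v}$ have means $y$, $z$ and $x$, respectively. Alice and Bob take two copies, each apply a CNOT, and measure the target pair in the $Z$ basis. They keep the other pair if $u_1=u_2$, which has probability $(1+y^2)/2$.

The kept pair has labels $(u_1,v_1+v_2)$. Writing the indicator of success as $(1+(-1)^{u_1+u_2})/2$, we find its correlations:
$$
\frac{2y}{1+y^2},\qquad\frac{x^2+z^2}{1+y^2},\qquad\frac{2xz}{1+y^2}.
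$$
Put $\tau=\max\{y^2,x^2z^2\}$. Since $(1-x^2)(1-z^2)\ge0$ and $\tau\le x^2\le z^2$,
$$
V\le\tau\le\frac{1+V}2<\frac34.
$$
Raise the success probability to $(1+\tau)/2$ by replacing a suitable fraction of the failures with maximally mixed pairs. The resulting state $\lambda'$ has the two correlations $(1+V)/(1+\tau)$ and $2\sqrt\tau/(1+\tau)$. By (F1),
$$
E_D(\lambda)\ge\frac{1+\tau}4E_D(\lambda'). \tag{4}
$$

**Hashing after the step.** Define
$$
\epsilon=\frac{\tau-V}{2(1+\tau)},\qquad\kappa=\frac\tau{1+\tau},\qquad w=1-2\kappa,
$$
$$
\psi(w)=w-h\left(\frac{1-\sqrt{1-w^2}}2\right).
$$
The two correlations of $\lambda'$ are $1-2\epsilon$ and $\sqrt{1-w^2}$. Since $1-w-4\epsilon=2V/(1+\tau)$, inequality (3) becomes
$$
E_D(\lambda')\ge\frac{2V}{1+\tau}+\psi(w)-\big(h(\epsilon)-4\epsilon\big).
$$
By (4), the lemma holds for $\lambda$ whenever
$$
\psi(w)\ge h(\epsilon)-4\epsilon. \tag{5}
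$$
The function $\psi$ is concave by (F5), and
$$
\psi(1)=0,\qquad\psi(\tfrac34)>\tfrac34-h(0.17)>0.09,\qquad\psi(\tfrac17)>\tfrac17-h(0.0052)>0.09.
$$

*Case 1: $\tau\ge1/7$.* Then $w\in[1/7,3/4]$, so $\psi(w)>0.09$. Gibbs' inequality with the distribution $(1/17,16/17)$ gives $h(\epsilon)-4\epsilon\le\log(17/16)<0.09$. Thus (5) holds.

*Case 2: $\tau<1/7$ and $\epsilon<\kappa^2$.* Here $\kappa<1/8$, and concavity gives $\psi(1-2\kappa)\ge8\kappa\,\psi(3/4)\ge0.72\kappa$. Using $h(\epsilon)\le\epsilon\log(e/\epsilon)$, and then $\ln a\le a/e$ with $a=\sqrt{e/(16\epsilon)}$, we get
$$
h(\epsilon)-4\epsilon\le\epsilon\log\frac e{16\epsilon}\le\frac{\sqrt\epsilon}{2\sqrt e\ln2}\le0.44\kappa.
$$
Again (5) holds.

*Case 3: $\tau<1/7$ and $\epsilon\ge\kappa^2$.* With $D=\tau-V$, the second condition reads $2D(1+\tau)\ge4\tau^2$. The two known correlations of $\lambda'$ give
$$
V(\lambda')\ge\frac{(1+V)^2+4\tau}{(1+\tau)^2}-1=\frac{4V}{1+\tau}+\frac{D^2+2D(1+\tau)-4\tau^2}{(1+\tau)^2}\ge\frac{4V}{1+\tau}.
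$$
By (4), the lemma for $\lambda'$ implies the lemma for $\lambda$. Moreover, $V(\lambda')\ge\frac72V$.

Induction on $k$ now proves the claim for all states with $V\ge\frac12(2/7)^k$, and hence for all $V>0$. ∎

#### 4.2.2 Bounds for large violations

Put $p=\lambda_1+\lambda_2=(1-y)/2$ and $H_1=h(\lambda_2/p)$, with $H_1=0$ if $p=0$. Define
$$
g(p)=\sum_{j\ge1}\frac{1-(1-2p)^{2^j}}{2\cdot4^j}.
$$
The first lemma below bounds the yield of the parity checks of [9] in closed form. The other two express this bound through the CHSH value. All three are proved in Appendix B.

**Lemma 10.** *If $V(\lambda)>0$, then $E_D(\lambda)\ge1-H(\lambda)+g(p)H_1$.*

**Lemma 11.** *For every $\xi\ge9$ and every Bell-diagonal $\lambda$, we have $E_D(\lambda)\ge\ell_\xi(s(\lambda))$, where*
$$
\ell_\xi(s)=1+s\log\xi-\log\big(\xi+\xi^{-1}+\sqrt2\big).
$$

**Lemma 12.** *There are $C,q_1>0$ such that, whenever $q=(1-s(\lambda))/2\le q_1$,*
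$$
E_D(\lambda)\ge G(q):=1-h(2q)-Cq^2\log(1/q).
$$

#### 4.2.3 Proof of Theorem 4

Write $s=\beta/(2\sqrt2)=1-2q$ and $V=\beta^2/4-1$.

(a) Combine Lemmas 8 and 9.

(b) Combine Lemmas 8 and 11 with $\xi=(1-q)/q$, using $\xi+\xi^{-1}+2=1/(q(1-q))$. For $q=0$, let $\xi\to\infty$.

(c) Consider the mixture of $\Phi_{00}$ and $\Phi_{01}$ with weights $(1\pm\sqrt V)/2$. This is the extremal state familiar from [17, 18]. It attains the CHSH value $\beta$, and (F4) gives $R\le U$.

By (2), $U=\varphi(\sqrt V)$ is convex in $s$, and $U/V$ is increasing. At $s=0.8$ we have $V/2=0.14$ and $U<0.213$. Hence (a) gives $R\ge0.65\,U$ for $s\le0.8$.

On $[0.8,1]$ the function $\ell_9-0.65\,U$ is concave. It is positive at both endpoints, because $\ell_9(0.8)>0.14$ and $\ell_9(1)>0.77$. Thus $R\ge\ell_9\ge0.65\,U$ on this interval as well.

(d) We have $G''(q)=\Theta(1/q)$ and $G'(q)\to-\infty$ as $q\to0$. Decrease $q_1$ so that $G$ is convex and decreasing on $[0,q_1]$. For small enough $q$, the tangent to $G$ at $q$ lies below $G$ on $[0,q_1]$ and is negative beyond $q_1$. It therefore bounds $E_D(\lambda)$ from below for every $\lambda$, and Lemma 8 gives $R(\beta)\ge G(q)$.

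In the other direction, $(1-\sqrt V)/2=2q+O(q^2)$. Hence $U=1-h(2q)+O(q^2\log(1/q))$. ∎

### 4.3 Lower bound on the total distillable entanglement

Lemma 7 controls only the average score of the label string. The next lemma shows that nothing more is needed.

**Lemma 13.** *Let $\Theta\subset[0,\pi/4]$ be finite, let $2<\beta'\le2\sqrt2$, and let $0<r'<R(\beta')$. There are $c'>0$ and, for all large $m$, LOCC maps $\Gamma_m$ with the following property. For every string $(\theta_i,u_i,v_i)_{i=1}^m$ with angles in $\Theta$ and average score at least $\beta'$, the state*
$$
\Gamma_m\Big(\bigotimes_{i=1}^m|\theta_i\rangle\langle\theta_i|\otimes\Phi_{u_iv_i}\Big)
$$
*has fidelity at least $1-e^{-c'm}$ with $\lceil r'm\rceil$ ebits.*

**Lemma 14.** *The function $R$ is continuous on $(2,2\sqrt2]$.*

Both lemmas are proved in Appendix C.

### 4.4 Final statement

We now prove Theorem 3.

#### 4.4.1 Noise-tolerance (completeness)

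This part is as in [1]. For an honest implementation, the $W_i$ are IID bits with mean at least $\gamma\omega_{\rm exp}$. Hoeffding's inequality bounds the probability of aborting by $e^{-2n\delta_{\rm est}^2}$.

#### 4.4.2 Entanglement certification (soundness)

By Lemma 14, we can choose $\eta>0$ and $r'$ such that
$$
\beta':=\beta_{\rm th}-11\eta>2,\qquad r'<R(\beta'),\qquad r<(1-\eta)(1-\gamma)r'.
$$
Alice and Bob apply Lemma 6 to every stored system and round each angle down to a multiple of $\eta$. The angles now lie in a finite set that does not depend on the devices. Since $|\partial S/\partial\theta|<3$, rounding changes each score by less than $3\eta$. On the event $\mathcal G$, the average score is therefore still at least $\beta'$.

They then apply $\Gamma_m$ and keep $\lceil rn\rceil$ output pairs, or output a fixed product state if $m$ is too small. Let $F$ be the fidelity that this LOCC map achieves on $\rho_{|\Omega}$. Fidelity with a pure state is linear in the input, so Lemmas 7 and 13 give
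$$
\Pr[\Omega]\,(1-F)\le3e^{-n\eta^2\gamma^2(1-\gamma)^2/32}+e^{-c'(1-\eta)(1-\gamma)n}\le e^{-2cn}
$$
for a suitable $c>0$ and all large $n$. If $\Pr[\Omega]\ge e^{-cn}$, then $1-F\le e^{-cn}$. This proves part 1.

#### 4.4.3 Optimality

The achievability statement of part 2 follows from part 1 and Lemma 14.

For the converse, take DIEC protocols of rate $r$ with vanishing errors, and any state $\sigma$ that attains a CHSH value of at least $\beta_{\rm exp}$. The corresponding IID implementation is honest, so $\Pr[\Omega]\ge1-\varepsilon_{\rm cmp}\ge\varepsilon_{\rm snd}$ for large $n$.

Run the protocol and then the distillation map promised by soundness. This is an LOCC map on $\sigma^{\otimes n}$ with rate at least $r$ and fidelity at least $(1-\varepsilon_{\rm cmp})(1-\varepsilon_{\rm dist})\to1$. Hence $r\le E_D(\sigma)$. Taking the infimum over $\sigma$ gives $r\le R(\beta_{\rm exp})$. ∎

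## 5 Open questions

**Tightness of our result.** As $\beta\to2$, our bounds place $R(\beta)/(\beta-2)$ asymptotically between $1/2$ and $1/(2\ln2)\approx0.72$. We do not know the exact constant, or whether $R=U$. By Lemma 8 and Theorem 3, any better convex bound for IID Bell-diagonal states immediately gives a better certified rate.

**Possible extensions.** Experiments would need explicit finite-size corrections, which the compactness argument in Lemma 13 does not supply. It is also natural to ask whether two-way distillation improves the multipartite rates of [3], and whether Theorem 3 holds for Bell tests to which Jordan's lemma does not apply.

## Appendix A: Proof of the reduction in Section 4.1

*Proof of Lemma 6.* Alice embeds her space $\mathcal H$ as the first summand of $\mathcal H\oplus\mathcal H$ and replaces $A_j$ by
$$
\begin{pmatrix}A_j&\sqrt{1-A_j^2}\\\sqrt{1-A_j^2}&-A_j\end{pmatrix}.
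$$
This operator squares to the identity and gives the same statistics. Bob does likewise.

By Jordan's lemma, each party's two observables are jointly block diagonal, with irreducible blocks of dimension at most two. Enlarge each one-dimensional block by an unoccupied dimension carrying the opposite eigenvalues. In every block, the observables are now qubit observables with unit Bloch vectors, which we take to lie in the $xz$-plane.

The parties measure and exchange their block indices. This preserves the CHSH value. In a pair of blocks with Bloch vectors $a_0,a_1,b_0,b_1$, the CHSH operator has the $2\times2$ coefficient matrix
$$
K=a_0(b_0+b_1)^{\mathsf T}+a_1(b_0-b_1)^{\mathsf T}.
$$
Since $b_0+b_1\perp b_0-b_1$, we have $\operatorname{Tr}K^{\mathsf T}K=4$. The singular values of $K$ are thus $2\cos\theta$ and $2\sin\theta$ for some $\theta\in[0,\pi/4]$.

Every orthogonal map of the plane extends to a rotation of the Bloch sphere. Local unitaries therefore bring the CHSH operator to the form
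$$
2\cos\theta\,Z\otimes Z+2\sin\theta\,X\otimes X.
$$
Its eigenvalue on $\Phi_{uv}$ is $S(\theta,u,v)$.

Finally, the parties apply a uniformly random element of $\{I\otimes I,X\otimes X,Y\otimes Y,Z\otimes Z\}$ and forget all classical data except $\theta$. As a channel, this twirl is a Bell measurement with an unrecorded outcome. The composite channel has the stated form and the stated mean score. ∎

## Appendix B: Proofs of the lemmas in Section 4.2

*Proof of Lemma 10.* By Lemmas 5 and 9, we may borrow ebits. Relabel so that $u=1$ on the Bell states with weights $\lambda_1$ and $\lambda_2$. Put $H_0=h(\lambda_3/(1-p))$. Then $H_u$ is the entropy of $v$ given the value of $u$, and
$$
H(\lambda)=h(p)+(1-p)H_0+pH_1.
$$

**The procedure.** Divide the pairs into blocks of size $N=2^k$, and regard the pairs of a block as the leaves of a complete binary tree. Identify a node with the set of leaves below it. Its parity is the sum of their bit labels modulo two.

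Alice and Bob learn the parity of the root by (F3). They then go through the internal nodes from the top down and learn the parity of each left child $L$, as follows.

- If the parent is even, they use (F3) on all blocks with the same previous outcomes.
- If the parent is odd, each party measures $\prod_{i\in L}Z_i$, and they compare results.

At the end they know every bit label. In particular, the indicator vectors of the root and of the $N-1$ left children form a basis of $\mathbb F_2^N$.

**The remaining pairs.** Suppose that $t$ sets have been measured locally, and let $\mathcal K$ be the span of their indicator vectors. Choose an invertible binary matrix $J$ with these vectors as its first $t$ rows. The bilateral CNOT circuit for $J$ maps the label vectors $(\mathbf u,\mathbf v)$ to $(J\mathbf u,J^{-\mathsf T}\mathbf v)$.

In these coordinates, the local measurements act on the first $t$ pairs. The other $N-t$ pairs are still Bell pairs, so (F3) remains available for every parity of $\mathbf u$. Their phase labels depend only on $\mathbf v$ modulo $\mathcal K$.

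**The cost.** Given an odd parent and all previous outcomes, the parity of the left child is uniform, by the symmetry between the two children. Each local measurement thus costs one pair and reveals exactly one bit. Each use of (F3) costs the conditional entropy of its outcome. By the chain rule, the expected cost of learning $\mathbf u$ is $Nh(p)$.

Call a leaf $i$ *cleared* if the indicator of $\{i\}$ lies in the final $\mathcal K$. This property is determined by $\mathbf u$. The remaining phase labels do not depend on $v_i$ for cleared $i$. Learning them by (F3) therefore costs at most $\sum_{i\text{ not cleared}}H_{u_i}$. All remaining pairs are then known Bell states. The net yield per block is at least
$$
N\big(1-H(\lambda)\big)+\mathbb E\sum_{i\text{ cleared}}H_{u_i}. \tag{6}
$$

**Counting cleared leaves.** Let $I_0=\{i\},I_1,\dots,I_k$ be the path from leaf $i$ to the root. Let $j$ be the least index for which $I_{j-1}$ is the left child of $I_j$. Each $j\in\{1,\dots,k\}$ occurs for a fraction $2^{-j}$ of the leaves.

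If $I_1,\dots,I_j$ are all odd, then $I_{j-1}$ and the left children of $I_1,\dots,I_{j-1}$ are measured locally. Removing those left children from $I_{j-1}$ leaves $\{i\}$, so $i$ is cleared.

This event occurs together with $u_i=1$ exactly when $u_i=1$ and the siblings of $I_0,\dots,I_{j-1}$ are all even. The probability of that is
$$
p(1-p)\prod_{l=1}^{j-1}\frac{1+y^{2^l}}2=\frac{1-y^{2^j}}{2^{j+1}}.
$$
Insert this in (6), divide by $N$, and let $k\to\infty$. ∎

*Proof of Lemma 11.* Put $s_1=\sqrt{5/8}$.

**The range $s\le s_1$.** The derivative of $\ell_\xi(s_1)$ with respect to $\log\xi$ is
$$
s_1-\frac{\xi-\xi^{-1}}{\xi+\xi^{-1}+\sqrt2}.
$$
The fraction increases with $\xi$ and exceeds $0.84>s_1$ at $\xi=9$. Hence
$$
\ell_\xi(s_1)\le\ell_9(s_1)<0.111<s_1^2-\tfrac12.
$$
The slope of $\ell_\xi$ exceeds $3$, so $\ell_\xi(s)\le s^2-1/2$ on all of $[0,s_1]$. Lemma 9 now gives the claim.

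**The range $s>s_1$.** Here $p<1/2$ and $s^2\le(1-p)^2+p^2$, which force $p<1/4$. The function $g$ is concave, $g(0)=0$, and
$$
g(1/4)>\frac3{32}+\frac{15}{512}+\frac{255}{32768}>\frac18.
$$
Thus $g(p)\ge p/2$. Lemma 10 gives $E_D(\lambda)\ge1-\tilde H$, where
$$
\tilde H=h(p)+(1-p)H_0+\tfrac p2H_1.
$$

Set $\mu=\ln\xi$, $d_0=\lambda_0-\lambda_3$, $d_1=\lambda_1-\lambda_2$ and $t_j=\mu d_j/s$. Then $t_0d_0+t_1d_1=\mu s$. Gibbs' inequality gives
$$
(1-p)H_0\ln2+t_0d_0\le(1-p)\ln(2\cosh t_0),
$$
$$
\tfrac p2H_1\ln2+t_1d_1\le p\ln\sqrt{2\cosh2t_1}.
$$
Add these, add $h(p)\ln2$, and apply Gibbs' inequality once more. This yields
$$
\tilde H\ln2+\mu s\le\ln\big(2\cosh t_0+\sqrt{2\cosh2t_1}\big).
$$
It remains to bound the argument of the logarithm by $2\cosh\mu+\sqrt2$. Since $\cosh2t=2\cosh^2t-1\le(2\cosh t-1)^2$, it suffices to prove
$$
\cosh\mu-\cosh t_0-\sqrt2(\cosh t_1-1)\ge0.
$$

Put $\nu=d_1^2/s^2\le p^2/s^2\le1/10$. The left side equals
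$$
\sum_{k\ge1}\frac{\mu^{2k}}{(2k)!}\Big[1-(1-\nu)^k-\sqrt2\,\nu^k\Big].
$$
The bracket equals $-(\sqrt2-1)\nu$ for $k=1$, is at least $1.75\nu$ for $k=2$, and is nonnegative for $k\ge3$. The sum is therefore at least
$$
\frac{\nu\mu^2}2\left(\frac{1.75\mu^2}{12}-(\sqrt2-1)\right),
$$
which is nonnegative because $\mu\ge\ln9>2$. ∎

*Proof of Lemma 12.* The case $q=0$ is trivial, so let $q>0$ be small. Since $p<1/2$, we have $s^2\le1-2p(1-p)\le1-p$, and hence $p\le4q$. Next,
$$
1-p-2\lambda_3=\lambda_0-\lambda_3\ge\sqrt{s^2-p^2}\ge s-p^2/s.
$$
It follows that $p+2\lambda_3\le a:=2q+32q^2$. Gibbs' inequality with the distribution $(1-a-a^2,a,a^2)$ gives
$$
H(\lambda_0,p,\lambda_3)\le-\log(1-a-a^2)+a\log\frac1a=h(2q)+O\big(q^2\log(1/q)\big).
$$

For an integer $N\ge1$, we have $0\le2pN-\big(1-(1-2p)^N\big)\le\min\{2p^2N^2,\,2pN\}$. Divide by $2N^2$ and sum over $N=2^j$ with $j\ge1$. This gives
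$$
0\le p-g(p)\le\sum_{j\ge1}\min\{p^2,\,p2^{-j}\}=O\big(q^2\log(1/q)\big).
$$
Finally, Lemma 10 states that
$$
E_D(\lambda)\ge1-H(\lambda_0,p,\lambda_3)-\big(p-g(p)\big)H_1.
$$
The claim follows because $H_1\le1$. ∎

## Appendix C: Proofs of the lemmas in Section 4.3

*Proof of Lemma 13.* For a distribution $P$ on $\Theta\times\{0,1\}^2$, let
$$
\sigma_P=\sum_{\theta,u,v}P(\theta,u,v)\,|\theta\rangle\langle\theta|\otimes\Phi_{uv},
$$
with $\theta$ known to both parties. If Alice measures $Z$ or $X$ and Bob measures $\cos\theta\,Z\pm\sin\theta\,X$, the CHSH value is $\mathbb E_PS$. Hence $E_D(\sigma_P)\ge R(\beta')$ on the compact set $\mathcal P=\{P:\mathbb E_PS\ge\beta'\}$.

Fix $r'<r_0<r_1<r_2<R(\beta')$. Distances between distributions are taken in the maximum norm. The first two steps below follow the strategy of [11], and we give them in full because we need exponentially small errors. The third is a standard permutation argument of the kind used in [19].

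**A protocol near each $P\in\mathcal P$.** For large $k$, some LOCC map turns $\sigma_P^{\otimes k}$ into $l=\lceil kr_2\rceil$ pairs with fidelity $1-o(1)$. Follow this map by a twirl of each output pair, which preserves the fidelity. Let $\pi_Q$ be the distribution of the $l$ output labels on input $\sigma_Q^{\otimes k}$.

Fano's inequality gives $H(\pi_P)\le1+2l\cdot o(1)$. We can therefore fix $k$ such that $H(\pi_P)<l-kr_1$. By continuity, there are $\zeta>0$ and a neighbourhood $O_P$ of $P$ with the following property: for $Q\in O_P$, every distribution within $\zeta$ of $\pi_Q$ has entropy below $l-kr_1$.

Apply the map to $M$ blocks of $\sigma_Q^{\otimes k}$, with $Q\in O_P$. By Hoeffding's inequality, the type of the $M$ block labels has entropy below $l-kr_1$, except with probability at most $2\cdot4^le^{-2M\zeta^2}$. By (F6), there are at most $(M+1)^{4^l}2^{M(l-kr_1)}$ such strings. Thus (F2) yields $\lfloor Mkr_0\rfloor$ ebits with error exponentially small in $M$, uniformly on $O_P$.

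**One protocol for all of $\mathcal P$.** Choose a finite subcover from the sets $O_P$. By the Lebesgue number lemma, there is $\nu>0$ such that every subset of $\mathcal P$ of diameter at most $2\nu$ lies in one of its members. Fix $\alpha>0$ with $(1-\alpha)r_0>r'$.

Given $\sigma_Q^{\otimes m}$ with $Q\in\mathcal P$, the parties spend $\lfloor\alpha m\rfloor$ copies on estimating $Q$. They read $\theta$, and both measure $X$, both measure $Y$, or both measure $Z$, each on a third of these copies. Every entry of $Q$ is a fixed linear combination of the resulting outcome probabilities. The estimate is therefore within $\nu$ of $Q$, except with exponentially small probability.

They select a member of the subcover that contains every point of $\mathcal P$ within $\nu$ of the estimate, and run its protocol on the other copies. For large $m$, this yields $\lceil r'm\rceil$ ebits with infidelity at most $e^{-2c'm}$, where $c'>0$ does not depend on $Q$.

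**Individual strings.** Let $\Gamma_m$ be this protocol preceded by a common uniformly random permutation of the $m$ systems. A string with average score at least $\beta'$ has a type $Q\in\mathcal P$. After the permutation, its state is the uniform mixture over all strings of that type.

By (F6), this mixture is at most $(m+1)^{4|\Theta|}\sigma_Q^{\otimes m}$ in the operator order. The infidelity is therefore at most $(m+1)^{4|\Theta|}e^{-2c'm}$, which is at most $e^{-c'm}$ for large $m$. ∎

*Proof of Lemma 14.* Let $2<\beta<\beta'<2\sqrt2$, and put $a=(\beta'-\beta)/(2\sqrt2-\beta)$. Take a state $\sigma$ of CHSH value at least $\beta$. Let $\sigma'$ equal $\sigma$ with probability $1-a$ and an ebit with probability $a$, with a flag that tells both parties which is the case. Then $\sigma'$ attains a CHSH value of at least $\beta'$.

One can prepare $m$ copies of $\sigma'$, with vanishing error, from $(1-a)m+o(m)$ copies of $\sigma$ and $am+o(m)$ ebits. By Theorem 4(a), $E_D(\sigma)>0$. Lemma 5 then gives $(1-a)E_D(\sigma)\ge E_D(\sigma')-a$. Hence
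$$
0\le R(\beta')-R(\beta)\le\frac{\beta'-\beta}{2\sqrt2-\beta}.
$$
This proves continuity on the open interval. Continuity at $2\sqrt2$ follows from Theorem 4(b) and (c). ∎
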